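\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\E}{\mathbb{E}}

\title{Ehrhart positivity fails for generalized Demazure modules and for Schubert polynomials with stretched codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson and Alhajjar conjectured that the dimension of a stretched Demazure module of type $A$ is a polynomial with nonnegative coefficients. We show that two natural extensions of this conjecture are false. For generalized Demazure modules of type $A$, we express the linear coefficient as the mean of a nonnegative statistic on permutations, but we prove that higher coefficients can be negative. For Schubert polynomials with stretched Lehmer code, the linear coefficient can already be negative. The original conjecture remains open.
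\end{abstract}

\maketitle

\section{Introduction}

Fix a word $\mathbf w=(w_1,\dots,w_\ell)$ in the letters $1,\dots,n-1$ and a vector $\mathbf a\in\mathbb N^\ell$. Write $\pi_p$ for the Demazure operators and $x^{\omega_p}=x_1\cdots x_p$. The polynomial
\begin{equation}\label{eq:kappa}
\kappa_{\mathbf w,\mathbf a}=\pi_{w_1}\Big(x^{a_1\omega_{w_1}}\,\pi_{w_2}\big(x^{a_2\omega_{w_2}}\cdots\pi_{w_\ell}(x^{a_\ell\omega_{w_\ell}})\cdots\big)\Big)
\end{equation}
is the character of a \emph{generalized Demazure module} of $GL_n$ \cite{LLM}. We study the signs of the coefficients of its stretched dimension
\[
P_{\mathbf w}(t\mathbf a):=\kappa_{\mathbf w,t\mathbf a}(1,\dots,1),
\]
which is a polynomial in $t$. Geometrically, this is the Hilbert polynomial of a globally generated line bundle on the Bott--Samelson variety $Z_{\mathbf w}$.

Ordinary Demazure modules are special cases, with $\mathbf w$ reduced. For them, Alexandersson and Alhajjar \cite{AA} conjectured that all coefficients are nonnegative. This holds for Grassmannian Schubert varieties by the theorem of Ferroni, Morales and Panova on skew shapes \cite{FMP}. Jochemko and Menon \cite{JM} extended that theorem to marked order polytopes.

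For arbitrary Kac--Moody algebras the analogous statement fails for a simple reason. A star-shaped Dynkin diagram with $d$ leaves gives the polynomial $\sum_{j=0}^t(j+1)^d$, which for $d=20$ is Stanley's example of an Ehrhart polynomial with a negative linear coefficient \cite{LiuTsuchiya}. In type $A$ this cannot happen, whatever the word. We attach to $(\mathbf w,\mathbf a)$ a nonnegative \emph{sorting statistic} $\st_{\mathbf w,\mathbf a}$ on permutations and prove the following.

\begin{theorem}\label{thm:linear}
For every word $\mathbf w$ and every nonzero $\mathbf a\in\mathbb N^\ell$,
\[
[t]\,P_{\mathbf w}(t\mathbf a)=\frac1{n!}\sum_{\sigma\in S_n}\st_{\mathbf w,\mathbf a}(\sigma)>0 .
\]
\end{theorem}

For skew shapes, the signs of the linear coefficients control all the others \cite{FMP}. It is therefore natural to ask whether all generalized Demazure modules of type $A$ are Ehrhart positive. Our main result says that they are not.

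\begin{theorem}\label{thm:main}
Let $k\ge5$ be odd and let $0<t<\frac12-\frac2k$. For $n=2m+2$, let $\mathbf w$ be a reduced word for the longest element of $S_n$ followed by $k$ copies of the letter $m+1$. Let $\mathbf a=(0,\dots,0,1,\dots,1)$, with $k$ ones. Then $P_{\mathbf w}(t\mathbf a)<0$ for all sufficiently large $m$.
\end{theorem}

\begin{corollary}\label{cor:ample}
Some Bott--Samelson variety of type $A$ has a very ample line bundle whose Hilbert polynomial has a positive real root, and hence a negative coefficient. The Todd class of this variety is not effective.
\end{corollary}

A second extension concerns Schubert polynomials. Write $\mathfrak S_c$ for the Schubert polynomial of the permutation with Lehmer code $c$. The stretching $c\mapsto tc$ was studied by Pak and Slonim \cite{PS} and by Alexandersson \cite{Alex}, following a question of Kirillov. Alexandersson proved that, for large $t$, the polynomial $\mathfrak S_{tc}$ is a fixed positive combination of Demazure characters whose indices are affine in $t$. Here positivity fails already in degree one.

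Let $H_a=1+\frac12+\dots+\frac1a$, with $H_0=0$. Let $\beta_d(D)$ be the number of permutations in $S_d$ with descent set $D$.

\begin{theorem}\label{thm:schubert}
Let $I\subset\mathbb N$ be finite, and let $c$ be the code with $c_{a+1}=1$ for $a\in I$ and all other entries $0$. For $b<a$ in $I$, put $D_{b,a}=\{e-b: e\in I,\ b<e<a\}$. Then $\mathfrak S_{tc}(1,1,\dots)$ is a polynomial in $t\in\mathbb N$, with linear coefficient
\[
\sum_{a\in I}H_a+\sum_{\substack{a,b\in I\\ b<a}}(-1)^{a-b+|D_{b,a}|}\,\frac{\beta_{a-b}(D_{b,a})}{a-b}.
\]
For the permutation $s_1s_5s_9$, this coefficient is $-349/105$.
\end{theorem}

We neither prove nor disprove the conjecture of \cite{AA} itself. The two extensions settled here have not, to our knowledge, been stated as formal conjectures.

\section*{Outline}
Section~\ref{sec:background} collects the facts that we use. Section~\ref{sec:statistic} defines the sorting statistic and proves Theorem~\ref{thm:linear}. In Section~\ref{sec:collinear} we write the polynomials of Theorem~\ref{thm:main} as expectations and reduce that theorem to a limit formula, which is proved in Appendix~\ref{sec:appendix}. Section~\ref{sec:schubert} treats Schubert polynomials, and Section~\ref{sec:final} lists what is left open.

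\section{Background and notation}\label{sec:background}

\subsection{Demazure operators}
Let $s_p$ exchange $x_p$ and $x_{p+1}$, and set
\[
\partial_pf=\frac{f-s_pf}{x_p-x_{p+1}},\qquad \pi_pf=\partial_p(x_pf).
\]
We have $\pi_p1=1$, and both operators commute with multiplication by $s_p$-invariant functions.

To allow real exponents, put $x_p=e^{\theta_p}$ and work in $\mathcal A=\mathbb R[[\theta_1,\dots,\theta_n]]$. Let $\ev\colon\mathcal A\to\mathbb R$ be the constant term, that is, evaluation at $x=(1,\dots,1)$. Since $x_p-x_{p+1}$ is a unit times $\theta_p-\theta_{p+1}$, the operator $\pi_p$ acts on $\mathcal A$ and lowers the order of a series by at most one. Thus \eqref{eq:kappa} makes sense for $\mathbf a\in\mathbb R^\ell$, and its constant term depends only on the terms of degree at most $\ell$ in each exponential. It follows that
\[
P_{\mathbf w}(\mathbf a):=\ev\kappa_{\mathbf w,\mathbf a}
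\]
is a polynomial in $\mathbf a$, with $P_{\mathbf w}(0)=1$.

Let $\pi_\circ$ be the product of the $\pi_p$ along a reduced word for the longest element of $S_n$. It is classical \cite[Ch.~II]{Mac} that
\[
\pi_\circ f=\prod_{p<q}(x_p-x_q)^{-1}\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\sigma\big(x_1^{n-1}x_2^{n-2}\cdots x_{n-1}f\big).
\]
By antisymmetry, Weyl's dimension formula therefore holds for every $\mu\in\mathbb N^n$, dominant or not:
\begin{equation}\label{eq:weyl}
\ev\pi_\circ x^\mu=\prod_{p<q}\frac{\mu_p-\mu_q+q-p}{q-p}.
\end{equation}

\subsection{Bott--Samelson varieties}
The variety $Z_{\mathbf w}$ consists of the sequences of complete flags $(F^0,\dots,F^\ell)$ in $\mathbb C^n$ in which $F^0$ is the standard flag and $F^j$ differs from $F^{j-1}$ at most in the subspace of dimension $w_j$. It is smooth and projective of dimension $\ell$. Let $L_{\mathbf a}=\bigotimes_j\det(F^j_{w_j})^{-a_j}$. The next result is needed only for the geometric wording of Corollary~\ref{cor:ample}.

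\begin{theorem}[\cite{LLM,LT}]\label{thm:BS}
For $\mathbf a\in\mathbb N^\ell$ we have $\dim H^0(Z_{\mathbf w},L_{\mathbf a})=\chi(Z_{\mathbf w},L_{\mathbf a})=P_{\mathbf w}(\mathbf a)$. If all $a_j$ are positive, then $L_{\mathbf a}$ is very ample.
\end{theorem}

\subsection{Schubert polynomials and descent sets}
We use two standard facts \cite[Ch.~I and IV]{Mac}.
\begin{enumerate}
\item[(S1)] If $c_p>c_{p+1}$, then $\partial_p\mathfrak S_c=\mathfrak S_{c'}$, where $c'$ is obtained by replacing $(c_p,c_{p+1})$ with $(c_{p+1},c_p-1)$.
\item[(S2)] If $c=(c_1,\dots,c_r,0,0,\dots)$ with $c_1\le\dots\le c_r$, then $\mathfrak S_c$ is the Schur polynomial $s_{(c_r,\dots,c_1)}(x_1,\dots,x_r)$.
\end{enumerate}

For $J=\{j_1<\dots<j_s\}\subseteq\{1,\dots,d-1\}$, let $\alpha_d(J)=\binom{d}{j_1,\,j_2-j_1,\,\dots,\,d-j_s}$. By inclusion--exclusion \cite[\S2.2]{EC1},
\begin{equation}\label{eq:beta}
\beta_d(D)=\sum_{J\subseteq D}(-1)^{|D\setminus J|}\alpha_d(J).
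\end{equation}

\section{A statistic for the linear coefficient}\label{sec:statistic}

Let $\tau_p$ be the map on sequences that replaces the entries $(\xi_p,\xi_{p+1})$ by their maximum and minimum, in this order. These maps give the familiar sorting action of the $0$-Hecke monoid. We combine them with the weights $\eta(v)=H_{v-1}-H_{n-v}$ for $1\le v\le n$. The weights are increasing, because
\begin{equation}\label{eq:eta}
\eta(v+1)-\eta(v)=\frac{n}{v(n-v)}.
\end{equation}

\begin{definition}
For $\sigma\in S_n$ in one-line notation, let $\sigma^{(j)}=\tau_{w_j}\cdots\tau_{w_1}\sigma$. The \emph{sorting statistic} is
\[
\st_{\mathbf w,\mathbf a}(\sigma)=\sum_{j=1}^\ell a_j\sum_{p=1}^{w_j}\big(\eta(\sigma^{(j)}_p)-\eta(\sigma_p)\big).
\]
\end{definition}

No $\tau_p$ decreases the total weight of a prefix, so each inner sum is nonnegative.

Fix $u\in(0,1)$. For a function $F\colon\{0,1\}^n\to\mathbb R$, define
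\[
\widehat F=\prod_{p=1}^n(1-u+ux_p)^{-1}\sum_{\varepsilon\in\{0,1\}^n}F(\varepsilon)\,u^{|\varepsilon|}(1-u)^{n-|\varepsilon|}x^\varepsilon\in\mathcal A .
\]

\begin{lemma}\label{lem:sort}
We have $\pi_p\widehat F=\widehat{F\circ\tau_p}$.
\end{lemma}

\begin{proof}
The prefactor is symmetric. The operator $\pi_p$ fixes $1$ and $x_px_{p+1}$, sends $x_p$ to $x_p+x_{p+1}$, and kills $x_{p+1}$. Hence $\pi_px^\varepsilon=\sum_{\tau_p\varepsilon'=\varepsilon}x^{\varepsilon'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Since $\pi_p1=1$, the coefficient of $a_j$ in $P_{\mathbf w}(\mathbf a)$ is
\[
\lambda_j=\ev\,\pi_{w_1}\cdots\pi_{w_j}(\theta_1+\dots+\theta_{w_j}).
\]
Take $F(\varepsilon)=\varepsilon_1+\dots+\varepsilon_{w_j}$. Then $\widehat F=\sum_{p\le w_j}ux_p/(1-u+ux_p)$ and $\ev\widehat F=w_ju$. Integrating coefficient by coefficient,
\[
\int_0^1\frac{\widehat F-\ev\widehat F}{u(1-u)}\,du=\sum_{p\le w_j}\int_0^1\frac{(x_p-1)\,du}{1+u(x_p-1)}=\theta_1+\dots+\theta_{w_j}.
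\]
Put $\Delta(\varepsilon)=F(\tau_{w_j}\cdots\tau_{w_1}\varepsilon)-F(\varepsilon)$, which vanishes on the two constant sequences. Lemma~\ref{lem:sort} and the beta integral give
\[
\lambda_j=\sum_{0<|\varepsilon|<n}\Delta(\varepsilon)\int_0^1u^{|\varepsilon|-1}(1-u)^{n-|\varepsilon|-1}du
=\sum_{v=1}^{n-1}\frac{n}{v(n-v)}\binom nv^{-1}\sum_{|\varepsilon|=n-v}\Delta(\varepsilon).
\]
For uniform $\sigma\in S_n$, the sequence $\varepsilon_p=\mathbf 1_{\sigma_p>v}$ is uniform among those with $n-v$ ones. Passing from $\sigma$ to $\varepsilon$ commutes with every $\tau_p$. Summing over $v$ with \eqref{eq:eta} gives the stated formula.

For strict positivity, take $\sigma$ to be the identity and choose $j$ with $a_j>0$. Until the letter $w_j$ first occurs, the first $w_j$ positions hold the values $1,\dots,w_j$. That occurrence strictly increases their total weight, so $\st_{\mathbf w,\mathbf a}(\sigma)>0$.
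\end{proof}

\section{Collinear points in Grassmannians}\label{sec:collinear}

Let $m\ge1$, $k\ge2$ and $n=2m+2$. With $\mathbf w$ and $\mathbf a$ defined as in Theorem~\ref{thm:main}, write $Q_{m,k}(t)=P_{\mathbf w}(t\mathbf a)$. The last $k$ flags of a point of $Z_{\mathbf w}$ share their subspaces of dimensions $m$ and $m+2$. Their middle subspaces are thus $k$ collinear points of the Grassmannian $\mathrm{Gr}(m+1,n)$, and $L_{\mathbf a}$ is the product of the $k$ Pl\"ucker bundles.

In this section and in the appendix, $t\ge0$ is real, $i=\sqrt{-1}$, and
\[
T=t+1,\qquad s=\frac{kt+1}2,\qquad R_m(u)=u\prod_{b=1}^m\Big(1-\frac{u^2}{(s+b)^2}\Big)^2 .
\]
On polynomials in $u$, define the operator
\[
\mathcal S=\frac{\sinh(T\partial/2)}{\sinh(\partial/2)},\qquad \partial=\frac d{du}.
\]
It is an even power series in $\partial$ whose coefficients are polynomials in $t$. For $t\in\mathbb N$ it is the summation operator $\mathcal Sf(u)=\sum_{j=0}^tf(u+\frac t2-j)$.

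\begin{lemma}\label{lem:operator}
For every real $t\ge0$ there is a number $C_m(t)>0$ such that
\[
Q_{m,k}(t)=C_m(t)\,(\mathcal S^{k-1}R_m)(T/2).
\]
\end{lemma}

\begin{proof}
First let $t\in\mathbb N$. The polynomial
\[
g=\pi_{m+1}(x^{t\omega_{m+1}})=(x_1\cdots x_m)^t\sum_{j=0}^tx_{m+1}^{t-j}x_{m+2}^j
\]
is $s_{m+1}$-invariant, so $\kappa_{\mathbf w,t\mathbf a}=\pi_\circ(g^k)$. The monomials of $g^k$ are indexed by $(j_1,\dots,j_k)\in\{0,\dots,t\}^k$. With $j=j_1+\dots+j_k$, their exponents are
\[
\mu=(\underbrace{kt,\dots,kt}_m,\ kt-j,\ j,\ \underbrace{0,\dots,0}_m).
\]
Put $u=s-j$. For $p=1,\dots,n$, the numbers $\mu_p+n-p-(s+m)$ are, in order,
\[
s+m,\ \dots,\ s+1,\quad u,\quad -u,\quad -(s+1),\ \dots,\ -(s+m).
\]
By \eqref{eq:weyl},
\[
\ev\pi_\circ x^\mu=\frac{V(s)}{\prod_{p<q}(q-p)}\cdot2u\prod_{b=1}^m\big((s+b)^2-u^2\big)^2,
\]
where $V(s)>0$ is the Vandermonde product of the $2m$ numbers $\pm(s+b)$ in decreasing order. The right side is a polynomial in $t$ and $u$. It equals $C_m(t)R_m(u)$, where $C_m(t)>0$ for all real $t\ge0$.

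Since $u=\frac12+\sum_{p=1}^k(\frac t2-j_p)$, summing over the monomials gives
\[
Q_{m,k}(t)=C_m(t)\,(\mathcal S^kR_m)(1/2).
\]
Both sides are polynomials in $t$, so this holds for all real $t\ge0$.

Finally, $\mathcal S$ preserves odd polynomials, and for odd $f$ we have
\[
(\mathcal Sf)(1/2)=\big(\sinh(\partial/2)\,\mathcal Sf\big)(0)=\big(\sinh(T\partial/2)f\big)(0)=f(T/2).
\]
Apply this to $f=\mathcal S^{k-1}R_m$.
\end{proof}

When $t$ is not an integer, $\mathcal S$ can still be written as an average, provided that we allow complex shifts. We use the classical representation of Bernoulli polynomials by the logistic distribution; see for example \cite{DMV}. Let $X$ be a sum of $k-1$ random variables uniform on $[-T/2,T/2]$. Let $Y$ be a sum of $k-1$ random variables with density
\[
\rho_1(y)=\frac{\pi}{2\cosh^2(\pi y)}.
\]
All $2k-2$ summands are independent.

\begin{lemma}\label{lem:expectation}
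We have $Q_{m,k}(t)=C_m(t)\,T^{k-1}\,\E\big[R_m(T/2+X+iY)\big]$.
\end{lemma}

\begin{proof}
For single summands $X_1$ and $Y_1$,
\[
\E e^{\theta X_1}=\frac{\sinh(T\theta/2)}{T\theta/2},\qquad \E e^{i\theta Y_1}=\frac{\theta/2}{\sinh(\theta/2)}.
\]
By Taylor's formula, $\mathcal Sf(u)=T\,\E f(u+X_1+iY_1)$ for every polynomial $f$. Iterate this $k-1$ times in Lemma~\ref{lem:operator}.
\end{proof}

Up to a power of $y$, the density of $Y$ decays like $e^{-2\pi y}$. For large $m$, the polynomial $R_m$ grows at exactly the opposite rate along vertical lines, up to heights of order $\sqrt m$. If $k$ is large enough, these heights dominate the expectation.

\begin{proposition}\label{prop:limit}
Let $t>0$ and suppose that $\gamma:=k-4-2kt$ is positive. There is a constant $K>0$, depending only on $k$ and $t$, such that
\[
\lim_{m\to\infty}m^{-\gamma/2}\,\E\big[R_m(T/2+X+iY)\big]=K\,(-\sin\pi t)^k .
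\]
\end{proposition}

\begin{proof}
See Appendix~\ref{sec:appendix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis on $t$ gives $\gamma>0$ and $\sin\pi t>0$. Since $k$ is odd, the limit in Proposition~\ref{prop:limit} is negative. Now apply Lemma~\ref{lem:expectation}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ample}]
Take $k=5$, $t=1/20$ and $m$ large. By Theorem~\ref{thm:main}, $P_{\mathbf w}$ is negative at a point of $\mathbb R_{\ge0}^\ell$. By continuity, it is negative at some $\mathbf a'/N$, where $N$ and all entries of $\mathbf a'$ are positive integers. By Theorem~\ref{thm:BS}, $L=L_{\mathbf a'}$ is very ample with Hilbert polynomial $P_{\mathbf w}(t\mathbf a')$. This polynomial equals $1$ at $t=0$ and is negative at $t=1/N$, so it has a positive root and a negative coefficient.

By Hirzebruch--Riemann--Roch, the coefficient of $t^d$ is $\frac1{d!}\int c_1(L)^d\operatorname{td}_{\ell-d}(Z_{\mathbf w})$. An effective class has nonnegative degree with respect to $L$, so some component of the Todd class is not effective.
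\end{proof}

\section{Schubert polynomials with stretched codes}\label{sec:schubert}

Let $I=\{a_1<\dots<a_r\}$ and $c$ be as in Theorem~\ref{thm:schubert}. The first step is a determinant of flagged Jacobi--Trudi type, as in \cite{BJS}. We give a direct proof.

\begin{lemma}\label{lem:det}
For every $t\in\mathbb N$,
\[
\mathfrak S_{tc}(1,1,\dots)=\det\left[\binom{t+b}{a}\right]_{a,b\in I}.
\]
\end{lemma}

\begin{proof}
For $a\in\mathbb N$ and $b\in I$, let $f_{a,b}=h_{t+b-a}(x_1,\dots,x_{a+1})$, where $h$ is the complete homogeneous polynomial, equal to zero in negative degree. This is the divided difference of $x^{t+b}$ at $x_1,\dots,x_{a+1}$, so $\partial_{a+1}f_{a,b}=f_{a+1,b}$. For $a'\ne a$, the polynomial $f_{a',b}$ is $s_{a+1}$-invariant.

For an $r$-element set $A\subset\mathbb N$, put $\Phi_A=\det[f_{a,b}]_{a\in A,\,b\in I}$. If $a\in A$ and $a+1\notin A$, then expanding along row $a$ gives
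\begin{equation}\label{eq:move}
\partial_{a+1}\Phi_A=\Phi_{(A\setminus\{a\})\cup\{a+1\}}.
\end{equation}
For $A=\{0,\dots,r-1\}$, row operations give
\[
\Phi_A=\det\big[x_p^{t+a_q}\big]_{p,q=1}^r\Big/\prod_{p<q}(x_q-x_p).
\]
This is a Schur polynomial. By (S2) it is the Schubert polynomial whose code has entries $t+a_q-(q-1)$ for $q=1,\dots,r$.

Now, for $q=r,r-1,\dots,1$ in turn, move the element $q-1$ of $A$ up to $a_q$ by the steps \eqref{eq:move}. By (S1), each step moves the corresponding entry of the code one place to the right, past a zero, and lowers it by one. The entry is at least $t+1$ before each step, so (S1) applies. At the end the code is $tc$, whence $\mathfrak S_{tc}=\Phi_I$. It remains to note that $f_{a,b}(1,\dots,1)=\binom{t+b}a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
Let $M(t)$ be the matrix of Lemma~\ref{lem:det}. Then $U=M(0)$ is upper unitriangular, so the linear coefficient of $\det M(t)$ is
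\[
\operatorname{tr}\big(U^{-1}M'(0)\big)=\sum_{b\le a}(U^{-1})_{b,a}\,M'(0)_{a,b}.
\]
The diagonal terms are $M'(0)_{a,a}=H_a$. For $b<a$,
\[
M'(0)_{a,b}=(-1)^{a-b-1}\frac{b!\,(a-b-1)!}{a!}=\frac{(-1)^{a-b-1}}{(a-b)\binom ab}.
\]
Expanding $U^{-1}$ over the chains $b=e_0<e_1<\dots<e_d=a$ in $I$ and using \eqref{eq:beta}, we get
\begin{align*}
(U^{-1})_{b,a}&=\sum(-1)^d\binom{e_1}{e_0}\cdots\binom{e_d}{e_{d-1}}
=\binom ab\sum_{J\subseteq D_{b,a}}(-1)^{|J|+1}\alpha_{a-b}(J)\\
&=(-1)^{|D_{b,a}|+1}\binom ab\beta_{a-b}(D_{b,a}).
\end{align*}
Multiplying the last two formulas proves the general statement.

The permutation $s_1s_5s_9$ corresponds to $I=\{0,4,8\}$. Since $\beta_8(\{4\})=69$, the coefficient is
\[
\frac{25}{12}+\frac{761}{280}+\frac14+\frac14-\frac{69}8=-\frac{349}{105}. \qedhere
\]
\end{proof}

The negative coefficients can be factorially large. Let $E_{2d}=\beta_{2d}(\{2,4,\dots,2d-2\})$ be the Euler numbers $1,5,61,1385,\dots$, which count linear extensions of zigzag posets.

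\begin{corollary}
For the permutation $s_1s_3\cdots s_{2r-1}$, the linear coefficient is
\[
\sum_{d=0}^{r-1}H_{2d}+\sum_{d=1}^{r-1}(-1)^{d-1}(r-d)\frac{E_{2d}}{2d}\ \sim\ (-1)^r\frac{E_{2r-2}}{2r-2}\qquad(r\to\infty).
\]
\end{corollary}

\begin{proof}
Take $I=\{0,2,\dots,2r-2\}$ in Theorem~\ref{thm:schubert}. Since $E_{2d}\sim2(2/\pi)^{2d+1}(2d)!$, the term $d=r-1$ dominates.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The conjecture for Demazure modules}
One might try to prove the conjecture of \cite{AA} by finding a subset of $\mathcal A$ that contains $1$, is stable under every $\pi_p$ and under multiplication by every $\theta_1+\dots+\theta_p$, and on which $\ev$ is nonnegative. Expanding the exponentials in \eqref{eq:kappa} shows that every $P_{\mathbf w}$ would then have nonnegative coefficients. By Theorem~\ref{thm:main}, no such subset exists for large even $n$. Our words are not reduced, and we do not know whether $P_{\mathbf w}$ has nonnegative coefficients for every reduced word.

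\subsection{Small examples}
The proof of Theorem~\ref{thm:main} is asymptotic. It gives neither the smallest rank in which a negative coefficient occurs nor the degree of that coefficient. By Theorem~\ref{thm:linear}, the degree is at least two.

\appendix

\section{Proof of Proposition~\ref{prop:limit}}\label{sec:appendix}

We first estimate the density of $Y$. We then write $R_m$ as its limit times a cutoff factor, and conclude by dominated convergence. Throughout, $k$ and $t$ are fixed and $\gamma>0$, so $k\ge5$.

\begin{lemma}\label{lem:density}
The density $\rho$ of $Y$ is even, and
\[
\rho(y)\sim\frac{(2\pi)^{k-1}}{(k-2)!}\,y^{k-2}e^{-2\pi y}\qquad(y\to+\infty).
\]
\end{lemma}

\begin{proof}
Evenness is inherited from $\rho_1$. We have
\[
e^{2\pi y}\rho_1(y)=\frac{2\pi}{(1+e^{-2\pi y})^2}=2\pi\,\mathbb P(Z_1\le y)
\]
for a random variable $Z_1$ with finite moments of all orders. Multiplication by $e^{2\pi y}$ respects convolution. The $(k-1)$-fold convolution of $\mathbf 1_{y\ge0}$ is $y_+^{k-2}/(k-2)!$. Hence
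\[
e^{2\pi y}\rho(y)=\frac{(2\pi)^{k-1}}{(k-2)!}\,\E\big[(y-Z)_+^{k-2}\big],
\]
where $Z$ is a sum of $k-1$ independent copies of $Z_1$. Divide by $y^{k-2}$ and use dominated convergence.
\end{proof}

Put $B=kT/2$, so that $|T/2+X|\le B$. For $u=x+iy$ with $y>0$, write $R_m(u)=u\,G(u)\,W_m(u)$, where
\[
G(u)=\prod_{b\ge1}\Big(1-\frac{u^2}{(s+b)^2}\Big)^2,\qquad
W_m(u)=\prod_{b>m}\Big(1-\frac{u^2}{(s+b)^2}\Big)^{-2}.
\]

\begin{lemma}\label{lem:G}
There is $K_1>0$ such that, as $y\to+\infty$ and uniformly for $|x|\le B$,
\[
(x+iy)\,G(x+iy)\,\rho(y)=K_1\,i\,e^{-2\pi ix}\,y^{\gamma-1}\,(1+o(1)).
\]
\end{lemma}

\begin{proof}
The Weierstrass product for the gamma function gives
\[
G(u)=\left(\frac{\Gamma(1+s)^2}{\Gamma(1+s+u)\,\Gamma(1+s-u)}\right)^2 .
\]
By Stirling's formula, uniformly for bounded real $\alpha$,
\[
\Gamma(\alpha\pm iy)\sim\sqrt{2\pi}\;y^{\alpha-\frac12}\,e^{-\pi y/2}\,e^{\pm i\left(y\log y-y+\frac\pi2(\alpha-\frac12)\right)} .
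\]
Therefore $\Gamma(1+s+u)\Gamma(1+s-u)\sim2\pi\,y^{1+2s}e^{-\pi y}e^{i\pi x}$. So $G(u)$ is asymptotic to a positive constant times $y^{-2-4s}e^{2\pi y}e^{-2\pi ix}$. Multiply by $x+iy\sim iy$ and apply Lemma~\ref{lem:density}. The real exponentials cancel. Since $4s=2kt+2$, the exponent of $y$ is
\[
1+(-2-4s)+(k-2)=k-5-2kt=\gamma-1. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:W}
Let $|x|\le B$ and $\xi>0$. Then $W_m(x+i\xi\sqrt m)\to e^{-2\xi^2}$ as $m\to\infty$. Moreover, if $m\ge\max(s,k)$ and $\xi\sqrt m\ge2B$, then
\[
|W_m(x+i\xi\sqrt m)|\le\Big(1+\frac{\xi^2}{18k}\Big)^{-2k}.
\]
\end{lemma}

\begin{proof}
Let $y=\xi\sqrt m$ and $u=x+iy$. For fixed $\xi$,
\[
\log W_m(u)=2u^2\sum_{b>m}(s+b)^{-2}+O(|u|^4m^{-3})\longrightarrow-2\xi^2 .
\]
If $y\ge2B$, then taking real parts gives
\[
\Big|1-\frac{u^2}{(s+b)^2}\Big|\ge1+\frac{y^2-x^2}{(s+b)^2}\ge1+\frac{y^2}{2(s+b)^2}.
\]
So every factor of $W_m$ has modulus at most $1$. Keep only the factors with $m<b\le2m$, for which $s+b\le3m$. This gives $|W_m(u)|\le(1+\xi^2/(18m))^{-2m}$, and the right side is decreasing in $m$.
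\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $x=T/2+X$. Since $R_m$ has real coefficients and $\rho$ is even,
\[
\E\big[R_m(x+iY)\big]=2\operatorname{Re}\,\E\int_0^\infty R_m(x+iy)\,\rho(y)\,dy .
\]
The polynomials $R_m$ are bounded on compact sets uniformly in $m$. The range $0\le y\le2B$ therefore contributes $O(1)$, which is $o(m^{\gamma/2})$.

On the range $y\ge2B$, substitute $y=\xi\sqrt m$ and divide by $m^{\gamma/2}$. By Lemmas~\ref{lem:G} and~\ref{lem:W}, the integrand converges for each $\xi>0$ to
\[
K_1\,i\,e^{-2\pi ix}\,\xi^{\gamma-1}e^{-2\xi^2}.
\]
By the same lemmas, for $m\ge\max(s,k)$ it is bounded by a constant times $\xi^{\gamma-1}(1+\xi^2/(18k))^{-2k}$, uniformly in $m$ and $x$. This function is integrable on $(0,\infty)$, because $0<\gamma<k$. By dominated convergence, the limit in the proposition exists and equals
\[
2K_1\operatorname{Re}\big(i\,\E e^{-2\pi ix}\big)\int_0^\infty\xi^{\gamma-1}e^{-2\xi^2}\,d\xi .
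\]
Finally,
\[
\operatorname{Re}\big(i\,\E e^{-2\pi ix}\big)=\operatorname{Re}\big(ie^{-i\pi T}\big)\Big(\frac{\sin\pi T}{\pi T}\Big)^{k-1}=\frac{(\sin\pi T)^k}{(\pi T)^{k-1}},
\]
and $\sin\pi T=-\sin\pi t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alex} P.~Alexandersson, \emph{Polynomiality of stretched Schubert structure constants and stable key expansions}, arXiv:2607.18746 (2026).

\bibitem{AA} P.~Alexandersson and E.~Alhajjar, \emph{Ehrhart positivity and Demazure characters}, in Algebraic and Geometric Combinatorics on Lattice Polytopes, World Scientific, 2019, 56--71.

\bibitem{BJS} S.~Billey, W.~Jockusch and R.~P.~Stanley, \emph{Some combinatorial properties of Schubert polynomials}, J. Algebraic Combin. \textbf{2} (1993), 345--374.

\bibitem{DMV} A.~Dixit, V.~H.~Moll and C.~Vignat, \emph{The Zagier modification of Bernoulli numbers and a polynomial extension. Part I}, Ramanujan J. \textbf{33} (2014), 379--422.

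\bibitem{FMP} L.~Ferroni, A.~H.~Morales and G.~Panova, \emph{Skew shapes, Ehrhart positivity, and beyond}, Proc. Lond. Math. Soc. \textbf{133} (2026), e70204.

\bibitem{JM} K.~Jochemko and K.~Menon, \emph{Ehrhart positivity for marked order polytopes}, arXiv:2604.08394 (2026).

\bibitem{LLM} V.~Lakshmibai, P.~Littelmann and P.~Magyar, \emph{Standard monomial theory for Bott--Samelson varieties}, Compositio Math. \textbf{130} (2002), 293--318.

\bibitem{LT} N.~Lauritzen and J.~F.~Thomsen, \emph{Line bundles on Bott--Samelson varieties}, J. Algebraic Geom. \textbf{13} (2004), 461--473.

\bibitem{LiuTsuchiya} F.~Liu and A.~Tsuchiya, \emph{Stanley's non-Ehrhart-positive order polytopes}, Adv. in Appl. Math. \textbf{108} (2019), 1--10.

\bibitem{Mac} I.~G.~Macdonald, \emph{Notes on Schubert Polynomials}, Publications du LACIM \textbf{6}, Montr\'eal, 1991.

\bibitem{PS} I.~Pak and Z.~Slonim, \emph{Stretched Schubert coefficients are eventually quasi-polynomial}, arXiv:2604.27107 (2026).

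\bibitem{EC1} R.~P.~Stanley, \emph{Enumerative Combinatorics, Volume 1}, second edition, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
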